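\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Complete rewriting systems cannot be computed]{Finite complete rewriting systems cannot be computed, even when they are known to exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm, given a finite presentation of a monoid that admits a finite complete rewriting system, can always produce such a system. The algorithm may change the generators, is tied to no termination order, and may behave arbitrarily on all other presentations. Thus every completion procedure for monoids fails on some input that has a completion. More strongly, the word problem is not uniformly solvable in the class of monoids admitting finite complete rewriting systems, and triviality is undecidable within this class. To prove this we attach to each Turing machine a finite rewriting system with no length-increasing rules. If the machine runs forever, the system is complete, has derivations of at most cubic length, and presents an infinite monoid. If the machine halts, it presents the trivial monoid. The corresponding questions for groups are left open.
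\end{abstract}

\maketitle

\section{Introduction and summary of results}

A finite complete rewriting system solves the word problem for the monoid that it presents: one reduces two words as far as possible and compares the results. In practice, however, one starts from an arbitrary finite presentation, and the complete system has to be found. The Knuth--Bendix procedure \cite{KB} looks for it over a fixed alphabet and with respect to a fixed ordering. Kapur--Narendran \cite{KN} showed that fixing the alphabet is a real restriction, since $\langle a,b\mid aba=bab\rangle$ has a finite complete rewriting system but has none over $\{a,b\}$. This led to procedures which introduce new generators as they run, such as Pedersen's morphocompletion \cite{Pedersen}.

Recently, Gray--Linton \cite{GL} constructed finite complete rewriting systems for several classes of groups. They also gave an algorithm which finds such a system from any finite presentation of a group that is virtually a subgroup of a mapping torus of a free group. It is natural to ask how much of this effectiveness is automatic.
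\begin{enumerate}
\item Can a finite complete rewriting system be computed from a finite presentation whenever one exists?
\item Is there one algorithm which solves the word problem in all finite presentations of monoids admitting finite complete rewriting systems?
\end{enumerate}
For automatic structures on groups both questions have positive answers \cite[Chapter 5]{Epstein}. On the other hand, Boone--Rogers \cite{BR} proved that no partial algorithm solves the word problem in all finitely presented groups whose word problem is solvable.

In this paper we answer both questions in the negative. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an algorithm which takes a Turing machine $H$ and returns a finite, locally confluent rewriting system $(X_H,\R_H)$, with no length-increasing rules, such that the monoid $M_H=\langle X_H\mid\R_H\rangle$ has the following properties.
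\begin{enumerate}
\item If $H$ does not halt on the empty input, then $\R_H$ is complete, and every derivation from a word of length $n$ has $O(n^3)$ steps. Moreover, $M_H$ has a zero element and contains a free monoid of rank two.
\item If $H$ halts on the empty input, then $M_H$ is trivial.
\end{enumerate}
In particular, every $M_H$ admits a finite complete rewriting system over $X_H$.
\end{theorem}

Call a finite monoid presentation \emph{completable} if the monoid that it defines admits a finite complete rewriting system over some alphabet. In the next three statements an algorithm is only required to halt and be correct on completable presentations.

\begin{corollary}\label{cor:find}
No algorithm computes, from a completable presentation, a finite complete rewriting system defining an isomorphic monoid.
\end{corollary}

\begin{corollary}\label{cor:wp}
No algorithm decides, given a completable presentation and two words, whether the words represent the same element.
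\end{corollary}

\begin{corollary}\label{cor:markov}
For each of the following properties, no algorithm decides from a completable presentation whether its monoid has that property: being trivial, finite, commutative, cancellative, free, or a group.
\end{corollary}

These statements remain true if the algorithm is also promised that there is a complete system over the given generators, with no length-increasing rules and with derivations of polynomial length.

We also show that no effective list of complete systems is exhaustive, even if one is content with an embedding, or with any non-trivial homomorphism, in place of an isomorphism.

\begin{corollary}\label{cor:list}
Let $\mathcal C$ be a recursively enumerable set of finite complete rewriting systems. There is an infinite monoid $M$, presented by a finite complete rewriting system with derivations of at most cubic length, such that every homomorphism from $M$ to a monoid presented by a member of $\mathcal C$ has trivial image.
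\end{corollary}

For example, $\mathcal C$ may consist of all finite complete systems which decrease a shortlex or a recursive path order. It may also consist of all finite systems whose completeness is provable in a fixed sound, recursively axiomatised theory.

We now compare these results with earlier work. By Markov's theorem it is undecidable whether a presentation is completable; see \cite{BO}. This does not rule out a procedure that succeeds on every completable presentation, as the example of automatic groups shows. Termination is undecidable even for length-preserving systems, by work of Caron \cite{Caron}. This does not answer our questions either, since an algorithm need not verify the system it is given and may return an unrelated one. Geser--Middeldorp--Ohlebusch--Zantema \cite{GMOZ} showed that confluence is undecidable among locally confluent term rewriting systems. For Theorem~\ref{thm:main} we need more: the confluent members of the family must terminate, and the other members must still be completable. Finally, Sattler-Klein \cite{SK} and Katsura--Kobayashi \cite{KK} proved results in the spirit of Corollary~\ref{cor:markov} for monoids whose word problem is solvable in polynomial or linear time. A fast algorithm for the word problem does not imply that there is a finite complete rewriting system \cite{Squier}.

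The difficulty in Theorem~\ref{thm:main} is that the obvious construction cannot work. One would like to equate the starting configurations of $H$ with $1$ and its halting configurations with $0$. A starting configuration could then be rewritten in two ways, and we would need a short proof that the outcomes agree. But they agree only because $H$ never halts.

We get round this by running \emph{two} copies of a machine independently, and allowing them to annihilate whenever they are in the same configuration. If one copy takes a step just before annihilation, the other can take the same step, and so the system is locally confluent whatever the machine does. If the machine has a cycle, however, one copy can run a full lap ahead of the other, and we arrange for this to change the outcome of the annihilation. The idea is adapted from the non-confluent term rewriting systems of Huet \cite{Huet} and Klop \cite{Klop}, which rely on rules such as $D(x,x)\to E$. A string rewriting rule cannot compare two arbitrarily long words. Our main task, carried out in Section~\ref{sec:double}, is to perform the comparison by local rules without losing either termination or local confluence. In Section~\ref{sec:machines} we build a machine that has a cycle exactly when $H$ halts. This part uses the familiar device of a clocked simulation that restarts itself; compare \cite{Caron}.

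We stress that the non-trivial monoids in Theorem~\ref{thm:main} are not groups. We have not been able to prove our results for group presentations, and we do not resolve the existence questions for groups raised in \cite{GL}.

\section{Doubling a rewriting system}\label{sec:double}

\subsection{Rewriting systems}

A \emph{rewriting system} over a finite alphabet $X$ is a set $\R$ of rules $\ell\to r$ with $\ell,r\in X^*$. It allows the steps $x\ell y\to xry$, for $x,y\in X^*$. A \emph{derivation} is a sequence of steps, and we write $w\to^*w'$ if there is a derivation from $w$ to $w'$. Two words are \emph{joinable} if some word can be derived from both. The empty word is denoted by $\epsilon$.

The system is \emph{terminating} if all derivations are finite. It is \emph{confluent} if any two words derived from the same word are joinable, and \emph{locally confluent} if this holds for words derived in one step. It is \emph{complete} if it is terminating and confluent. In that case each element of the monoid $\langle X\mid\R\rangle$ is represented by exactly one irreducible word.

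We use two standard facts, for which see \cite{BO}. The first is Newman's lemma: a terminating, locally confluent system is complete. The second is that local confluence need only be checked on \emph{critical pairs}. These are the pairs of words obtained by applying two rules to a word which is the union of two overlapping occurrences of their left-hand sides. Here one occurrence may contain, or coincide with, the other.

\subsection{Signed systems}

Let $\Sigma$ be a finite alphabet with an equivalence relation $\approx$ and a function $s\colon\Sigma\to\Z/2\Z$. Extend $s$ additively to words. Write $w\approx w'$ if the words $w$ and $w'$ have the same length and their corresponding letters are equivalent.

A \emph{signed system} is a rewriting system $\cS$ over $\Sigma$, with both sides of every rule of length two, which satisfies the following conditions.
\begin{enumerate}
\item[(S1)] Distinct rules have distinct left-hand sides, and there are no letters $a,b,c$ such that both $ab$ and $bc$ are left-hand sides.
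\item[(S2)] If $\ell\to r$ is a rule and $\ell'\approx\ell$, then there is a rule $\ell'\to r'$ with
\[
r'\approx r\qquad\text{and}\qquad s(r)+s(r')=s(\ell)+s(\ell').
\]
\end{enumerate}
An \emph{odd cycle} of $\cS$ is a derivation $w\to^*w'$ with $w\approx w'$ and $s(w)\neq s(w')$.

One should think of $\cS$ as a deterministic machine carrying an extra bit, which it sometimes flips but never reads. Equivalent words differ only in this bit.

\subsection{The double of a signed system}

Fix a signed system $\cS$. Its \emph{double} $D(\cS)$ is a rewriting system over the alphabet $X$ consisting of:
\begin{itemize}
\item a \emph{pair letter} $[a,b]$ for all $a,b\in\Sigma$;
\item a \emph{matched letter} $\langle a,b\rangle$ for all $a,b\in\Sigma$ with $a\approx b$;
\item six further letters $L,R,Z,E_0,E_1,O$, where the index of $E$ lies in $\Z/2\Z$.
\end{itemize}
For words $w=a_1\cdots a_n$ and $w'=b_1\cdots b_n$ we put
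\[
[w,w']=[a_1,b_1]\cdots[a_n,b_n],
\]
and we define $\langle w,w'\rangle$ in the same way when $w\approx w'$. We call $w$ and $w'$ the first and second \emph{tracks}.

The rules of $D(\cS)$ are as follows.
\begin{enumerate}
\item[(R1)] $[\ell,w]\to[r,w]$ and $[w,\ell]\to[w,r]$, for each rule $\ell\to r$ of $\cS$ and each $w\in\Sigma^2$.
\item[(R2)] $\langle\ell,\ell'\rangle\to\langle r,r'\rangle$, for all rules $\ell\to r$ and $\ell'\to r'$ of $\cS$ with $\ell\approx\ell'$.
\item[(R3)] $Z[a,b]\to\langle a,b\rangle Z$, whenever $a\approx b$.
\item[(R4)] $\langle a,b\rangle Z[c,d]\to Zy$, whenever $a\approx b$ and $[a,b][c,d]\to y$ is a rule of type (R1).
\item[(R5)] $ZR\to E_0$.
\item[(R6)] $\langle a,b\rangle E_i\to E_{i+s(a)+s(b)}$, for $a\approx b$ and $i\in\Z/2\Z$.
\item[(R7)] $LE_0\to\epsilon$ and $LE_1\to O$.
\item[(R8)] $xO\to O$ and $Ox\to O$, for every $x\in X$.
\end{enumerate}
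The right-hand side of (R2) is defined because of (S1) and (S2). Rules (R1)--(R4) preserve length, and the remaining rules reduce it.

The letter $Z$ acts like the slider of a zip. To its right the two tracks are rewritten independently, and to its left they are known to agree and are rewritten together. It advances by (R3), and it retreats by (R4) when a step on a single track straddles it. If it reaches the end marker $R$, then the matched letters are erased and only the difference of the signs is remembered.

The aim of this section is to prove the following.

\begin{theorem}\label{thm:double}
Let $\cS$ be a signed system.
\begin{enumerate}
\item The double $D(\cS)$ is locally confluent.
\item If $\cS$ is terminating, then $D(\cS)$ is complete.
\item If $\cS$ has an odd cycle, then $D(\cS)$ presents the trivial monoid.
\end{enumerate}
\end{theorem}

\subsection{Local confluence}

\begin{lemma}\label{lem:local}
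The system $D(\cS)$ is locally confluent.
\end{lemma}

\begin{proof}
Every word containing $O$ reduces to $O$, and every step from such a word leads to another such word. This deals with all critical pairs involving (R8).

Write $\mathsf P$ for any pair letter, $\mathsf M$ for any matched letter, and $E$ for $E_0$ or $E_1$. The left-hand sides of (R1)--(R7) have the respective shapes
\[
\mathsf{PP},\qquad \mathsf{MM},\qquad Z\mathsf P,\qquad \mathsf MZ\mathsf P,\qquad ZR,\qquad \mathsf ME,\qquad LE.
\]
None of these begins with $R$ or $E$, and none ends with $Z$ or $L$. The following cases therefore cover all overlaps.

\smallskip\noindent
\emph{Case 1: (R1) with (R1), on $\mathsf{PP}$ or $\mathsf{PPP}$.}
By (S1), two distinct overlapping steps act on different tracks. Each can still be applied after the other, and the two orders give the same word.

\smallskip\noindent
\emph{Case 2: (R2) with (R2) or (R4), on $\mathsf{MM}$, $\mathsf{MMM}$ or $\mathsf{MM}Z\mathsf P$.}
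By (S1), a rule of type (R2) is determined by its left-hand side. Such a rule rewrites both tracks. An overlap on $\mathsf{MMM}$ or $\mathsf{MM}Z\mathsf P$ would therefore give two properly overlapping left-hand sides of $\cS$ on one track, contrary to (S1). So no critical pair arises.

\smallskip\noindent
\emph{Case 3: (R3) with (R1), on $Z[a,b][c,d]$.}
The two results are $\langle a,b\rangle Z[c,d]$ and $Zy$, where $[a,b][c,d]\to y$ is the rule of type (R1). The first rewrites to the second by (R4).

\smallskip\noindent
\emph{Case 4: (R4) with (R3), on $\langle a,b\rangle Z[c,d]$.}
Here $a\approx b$ and $c\approx d$, and one of $ac$, $bd$ is a left-hand side of $\cS$. By (S2) there are rules $ac\to r$ and $bd\to r'$ with $r\approx r'$. Applying (R3) and then (R2) gives
\[
\langle ac,bd\rangle Z\to\langle r,r'\rangle Z.
\]
Applying (R4) instead gives $Z[r,bd]$ or $Z[ac,r']$. Either word rewrites by (R1) to $Z[r,r']$, and then by two applications of (R3) to $\langle r,r'\rangle Z$.

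\smallskip\noindent
\emph{Case 5: (R4) with (R4), on $\langle a,b\rangle Z[c,d]$.}
By (S1) the two rules act on different tracks, say by $ac\to r$ and $bd\to r'$. The results $Z[r,bd]$ and $Z[ac,r']$ both rewrite to $Z[r,r']$.

\smallskip\noindent
\emph{Case 6: (R4) with (R1), on $\langle a,b\rangle Z[c,d][e,f]$.}
By (S1) the two rules act on different tracks. By symmetry we may assume that (R4) uses $ac\to a'c'$ and that (R1) uses $df\to d'f'$. The results are
\[
Z[a',b][c',d][e,f]\qquad\text{and}\qquad\langle a,b\rangle Z[c,d'][e,f'].
\]
Both rewrite to $Z[a',b][c',d'][e,f']$, by (R1) and by (R4) respectively.

\smallskip\noindent
\emph{Case 7: (R2) with (R6), on $\langle\ell,\ell'\rangle E_i$.}
Let the rule of type (R2) be $\langle\ell,\ell'\rangle\to\langle r,r'\rangle$. Using (R6), the two results reduce to $E_{i+s(r)+s(r')}$ and to $E_{i+s(\ell)+s(\ell')}$. These letters are equal by (S2).
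\end{proof}

\subsection{Termination}

\begin{lemma}\label{lem:termination}
Suppose that every derivation in $\cS$ from a word of length at most $n$ has at most $f(n)$ steps. Then every derivation in $D(\cS)$ from a word of length $n$ has at most
\[
n+(n+1)\bigl(n^2+4f(n)\bigr)
\]
steps.
\end{lemma}

\begin{proof}
No rule increases length, so at most $n$ steps use (R5)--(R8). These cut the derivation into at most $n+1$ parts, each using only (R1)--(R4). Consider one such part.

Given a word over $X$, delete all letters other than pair letters and matched letters, and let $w_1,w_2\in\Sigma^*$ be the two tracks of what remains. A step of type (R3) changes neither $w_1$ nor $w_2$. A step of type (R1) or (R4) applies a rule of $\cS$ to one of them and fixes the other. A step of type (R2) applies a rule of $\cS$ to each. Hence the part contains at most $2f(n)$ steps of types (R1), (R2) and (R4) together.

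Now consider the sum of the positions of all occurrences of $Z$. It lies between $0$ and $n^2$. It is increased by one under (R3), decreased by one under (R4), and unchanged under (R1) and (R2). So the part contains at most $n^2+2f(n)$ steps of type (R3). The bound follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:double}}

The first statement is Lemma~\ref{lem:local}.

Suppose that $\cS$ is terminating. A derivation in $\cS$ preserves length and cannot repeat a word, so Lemma~\ref{lem:termination} applies with $f(n)=|\Sigma|^n$. Thus $D(\cS)$ is terminating, and it is complete by Newman's lemma.

Finally, suppose that $w\to^*w'$ is an odd cycle. For any words $x\approx y$ over $\Sigma$, rules (R3), (R5) and (R6) give
\[
LZ[x,y]R\to^*L\langle x,y\rangle ZR\to L\langle x,y\rangle E_0\to^*LE_{s(x)+s(y)}.
\]
Taking $x=y=w$, we obtain
\[
LZ[w,w]R\to^*LE_0\to\epsilon.
\]
If instead we first run the odd cycle on the first track, using (R1), we obtain
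\[
LZ[w,w]R\to^*LZ[w',w]R\to^*LE_1\to O.
\]
Hence $O=1$ in the monoid presented by $D(\cS)$. By (R8), every generator $x$ satisfies $x=xO=O=1$, and so the monoid is trivial. \qed

\section{Signed systems from Turing machines}\label{sec:machines}

The aim of this section is to prove the following proposition and to deduce the results stated in the introduction.

\begin{proposition}\label{prop:machine}
From a Turing machine $H$ one can compute a signed system $\cS_H$ with the following properties.
\begin{enumerate}
\item If $H$ does not halt on the empty input, then every derivation in $\cS_H$ from a word of length $n$ has $O(n^2)$ steps.
\item If $H$ halts on the empty input, then $\cS_H$ has an odd cycle.
\end{enumerate}
\end{proposition}

Note that (1) concerns all words, including those which do not encode any stage of a genuine computation.

\subsection{A clocked simulation}

We may assume that $H$ is deterministic, has one tape with cells $1,2,3,\ldots$, starts in cell $1$, and never moves off the left end. We also assume that it halts only by entering a designated halting state, which is not its initial state.

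Encode a configuration of $H$ as a sequence over a finite alphabet $\Lambda$, in which each term records a tape symbol and the term under the head also records the state. Let $\square\in\Lambda$ denote a blank cell without the head. There is a function $\varphi\colon\Lambda^3\to\Lambda$, computable from $H$, such that a step of $H$ replaces each term $x_j$ by $\varphi(x_{j-1},x_j,x_{j+1})$, where $x_0=\square$. Its values on triples that cannot occur are chosen arbitrarily.

We define a second deterministic one-tape machine $T$. Its tape symbols are two \emph{markers} $\vdash$ and $\dashv$, together with the \emph{ordinary} symbols. An ordinary symbol consists of a \emph{content} in $\Lambda$, a \emph{note} in $\Lambda$, and a flag which is either \emph{used} or \emph{unused}. The machine never alters a marker and never writes one over an ordinary symbol.

The machine works in passes of four kinds, and each of its states belongs to one kind. During a rightward pass the head moves one cell to the right whenever it reads an ordinary symbol. On reading $\vdash$ the machine stops. On reading $\dashv$ the pass ends, and the head moves one cell to the left and begins the next pass in the starting state of that pass. Leftward passes are defined symmetrically. The four kinds are as follows.
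\begin{enumerate}
\item[(P1)] A rightward pass which replaces the contents by the initial configuration of $H$ and sets all flags to unused. It is followed by (P2).
\item[(P2)] A leftward pass which changes nothing. It is followed by (P3).
\item[(P3)] A rightward pass which writes in the note of each cell the content of the preceding cell, taking $\square$ for the first cell. It also changes the first unused flag that it meets to used. If it reaches $\dashv$ without having met an unused flag, then the machine stops. Otherwise it is followed by (P4).
\item[(P4)] A leftward pass which replaces the content $x$ of each cell by $\varphi(y,x,z)$. Here $y$ is the note of that cell, and $z$ is the former content of the cell to its right, taking $\square$ for the last cell. If some new content records the halting state of $H$, then the pass is followed by (P1). Otherwise it is followed by (P3).
\end{enumerate}
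Each pass needs only a bounded amount of memory, so this describes a Turing machine which can be written down from $H$. We call the transitions from (P4) to (P1) \emph{restarts}.

We run $T$ on finite tapes, with the convention that it stops if a transition would move the head off the tape.

\begin{lemma}\label{lem:stops}
If $H$ does not halt, then $T$ stops within $O(n^2)$ steps on every tape of length $n$, from every state and every head position.
\end{lemma}

\begin{proof}
Every pass moves in one direction, so it takes at most $n$ steps. The first pass may begin in an arbitrary state and position, and we assume nothing about what it writes. Every later pass begins next to a marker in its starting state, and so behaves as described above.

If the second pass is completed, then it has crossed an interval of $m\leqslant n$ ordinary cells lying between a marker $\vdash$ and a marker $\dashv$. The head never leaves this interval and its two markers.

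Each subsequent pass (P3) either stops the machine or uses a new flag, and only (P1) restores flags. So after $O(m+1)$ further passes the machine has either stopped or begun a pass (P1).

Consider what happens after that pass. We claim that, for $0\leqslant k\leqslant m$, after $k$ pairs of passes (P3), (P4) the contents are the first $m$ terms of the configuration of $H$ at time $k$. This is clear for $k=0$. If $1\leqslant k\leqslant m$, then up to time $k-1$ the head of $H$ has stayed within the first $m$ cells. The $(m+1)$st term at time $k-1$ is therefore $\square$, and so the $k$th pair of passes computes the next configuration correctly. As $H$ does not halt, no restart follows it. This proves the claim.

After $m$ such pairs all flags are used, and the next pass (P3) stops the machine. In total there are $O(n)$ passes.
\end{proof}

\begin{lemma}\label{lem:cycles}
If $H$ halts, then $T$ has a configuration on a finite tape to which it returns after making exactly one restart.
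\end{lemma}

\begin{proof}
Suppose that $H$ halts at time $k\geqslant1$. Take a tape consisting of $\vdash$, then $k+1$ ordinary cells, then $\dashv$, and start $T$ at the beginning of a pass (P1). It performs (P1), (P2) and $k$ pairs (P3), (P4), simulating $H$ correctly as in the previous proof. The halting state appears for the first time in the last of these passes, so $T$ then restarts.

By this time every content, note and flag has been overwritten. The configuration $c$ reached after the restart is therefore independent of the ordinary symbols with which we began. Starting from $c$, the machine returns to $c$ after exactly one restart.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:machine}}

Let $Q$ and $\Gamma$ be the state set and the tape alphabet of $T$. The alphabet $\Sigma$ consists of a \emph{left letter} $a^-$ and a \emph{right letter} $a^+$ for each $a\in\Gamma$, together with the \emph{head letters}
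\[
(q,a,i)\in Q\times\Gamma\times\Z/2\Z.
\]
Let $\approx$ identify $(q,a,0)$ with $(q,a,1)$ and make no other identifications. Put $s(q,a,i)=i$, and let $s$ vanish on left and right letters.

Suppose that $T$, in state $q$ reading $a$, writes $a'$ and enters state $q'$. Put $\omega=1$ if this transition is a restart, and $\omega=0$ otherwise. For all $b\in\Gamma$ and $i\in\Z/2\Z$, we give $\cS_H$ the rule
\begin{align*}
(q,a,i)\,b^+&\to (a')^-\,(q',b,i+\omega)&&\text{if the head moves right,}\\
b^-\,(q,a,i)&\to(q',b,i+\omega)\,(a')^+&&\text{if the head moves left.}
\end{align*}

Since $T$ is deterministic, distinct rules have distinct left-hand sides. Two left-hand sides could properly overlap only in a word $b^-(q,a,i)c^+$, and this would require $T$ to move in both directions from $(q,a)$. So (S1) holds. Condition (S2) holds because neither the existence of a rule nor the value of $\omega$ depends on $i$. Thus $\cS_H$ is a signed system.

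Given any word over $\Sigma$, cut it between consecutive letters $x,y$ whenever $x$ is not a left letter and $y$ is not a right letter. Within one of the resulting pieces, every letter that follows a letter other than a left letter is a right letter. So a piece either contains no head letter, or has the form
\[
a_1^-\cdots a_{j-1}^-\,(q,a_j,i)\,a_{j+1}^+\cdots a_m^+.
\]
In the second case it encodes a configuration of $T$ on a tape of length $m$.

Neither side of a rule contains a cut. Moreover, each side of each rule begins with a letter that is not a right letter and ends with a letter that is not a left letter. Hence rewriting takes place within pieces and never changes the positions of the cuts. A piece without a head letter is irreducible, and on any other piece the rules perform exactly the steps of $T$.

If $H$ does not halt, then by Lemma~\ref{lem:stops} a piece of length $m$ is rewritten $O(m^2)$ times. Summing over the pieces proves (1). If $H$ halts, encode the configuration of Lemma~\ref{lem:cycles} by a word $w$ with $s(w)=0$. Then $w\to^*w'$, where $w'$ encodes the same configuration and $s(w')=1$. This is an odd cycle, which proves (2). \qed

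\subsection{Proof of Theorem~\ref{thm:main}}

Let $(X_H,\R_H)$ be the double of $\cS_H$. It is finite and computable from $H$, and it has no length-increasing rules. It is locally confluent by Theorem~\ref{thm:double}.

Suppose that $H$ does not halt. By Proposition~\ref{prop:machine} and Theorem~\ref{thm:double}, the system $\R_H$ is complete. By Lemma~\ref{lem:termination}, its derivations have $O(n^3)$ steps. The letter $O$ represents a zero. All words over $\{L,R\}$ are irreducible, so these two letters generate a free submonoid of rank two.

Suppose that $H$ halts. Then $\cS_H$ has an odd cycle, so $M_H$ is trivial by Theorem~\ref{thm:double}. In this case the rules $x\to\epsilon$, for $x\in X_H$, form a finite complete rewriting system for $M_H$. \qed

\begin{remark}
For every $H$ we can write down two finite rewriting systems, exactly one of which is a complete system for $M_H$: the system $\R_H$, and the system that deletes every letter. The obstruction to completion is therefore not the size of the answer. It is that one cannot tell which of the two candidates is correct.
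\end{remark}

\subsection{Applications}

\begin{proof}[Proof of Corollaries~\ref{cor:find}, \ref{cor:wp} and \ref{cor:markov}]
By Theorem~\ref{thm:main}, each presentation $\langle X_H\mid\R_H\rangle$ is completable. It is enough to show that each of the proposed algorithms would decide whether $H$ halts.

A finite complete system presents the trivial monoid if and only if every letter has the same normal form as $\epsilon$, and this can be checked. So from any finite complete system for a monoid isomorphic to $M_H$ we could decide whether $H$ halts. This proves Corollary~\ref{cor:find}.

The words $O$ and $\epsilon$ are equal in $M_H$ if and only if $M_H$ is trivial, that is, if and only if $H$ halts. This proves Corollary~\ref{cor:wp}.

The trivial monoid has all of the properties listed in Corollary~\ref{cor:markov}; it is free of rank zero. A monoid which has a zero and contains a free monoid of rank two has none of them. This proves Corollary~\ref{cor:markov}.
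\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}]
Let $U$ be the set of machines $H$ for which $M_H$ has a homomorphism with non-trivial image to a monoid presented by a member of $\mathcal C$.

The set $U$ is recursively enumerable. Indeed, we may enumerate the systems $(Y,\mathcal Q)\in\mathcal C$ together with the maps $X_H\to Y^*$. Since $\mathcal Q$ is complete, we can decide whether such a map respects every rule of $\R_H$, and whether it sends some letter to an element other than $1$.

If $H\in U$, then $M_H$ is non-trivial, and so $H$ does not halt. The set of non-halting machines is not recursively enumerable, so some non-halting $H$ lies outside $U$. By Theorem~\ref{thm:main}, the monoid $M=M_H$ has the required properties.
\end{proof}

\section{Concluding remarks and open questions}

The main question left open is whether the same phenomenon occurs among groups.

\begin{question}
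Is there an algorithm which computes a finite complete rewriting system from any finite presentation of a group that admits one? Is the word problem uniformly solvable for such presentations?
\end{question}

Our construction does not transfer directly. Rule (R6) destroys information, and in any group it would force all matched letters of the same sign difference to be equal. The classical simulations of machines in groups avoid such collapse by recording the history of a computation. One would have to manage that history by finitely many confluent rules.

A second question is the analogue of Higman's embedding theorem for complete rewriting systems.

\begin{question}
Does every finitely generated monoid with solvable word problem embed in a monoid with a finite complete rewriting system?
\end{question}

Corollary~\ref{cor:list} places a restriction on any positive answer. The complete systems used for the overmonoids cannot all be drawn from one recursively enumerable family of complete systems, even if one only embeds monoids whose word problem is solvable in polynomial time.

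\end{document}
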